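\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Or}{\mathbf{O}}
\newcommand{\Cl}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\conn}{\stackrel{+}{\leftrightarrow}}

\title{A short proof of the scaling relations\\ in two-dimensional Ising percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Higuchi, Takei and Zhang extended Kesten's scaling relations to the percolation of $(+)$-spins in the high-temperature Ising model on the square lattice. We give a short proof of their theorem. It uses a Russo formula valid for all events, a separation of arms obtained by summing over interfaces, and winding events on a torus, for which there are no boundary terms.
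\end{abstract}

\tableofcontents

\section{Introduction}

Let $\sigma=(\sigma(x))_{x\in\Z^2}$ be a configuration of spins $\pm1$. Given the spins outside a finite set $V$, the Ising model with temperature $T$ and external field $h$ gives $\sigma$ a weight proportional to
\[
\exp\Bigl\{\frac1T\Bigl(\sum_{x\sim y}\sigma(x)\sigma(y)+h\sum_{x\in V}\sigma(x)\Bigr)\Bigr\},
\]
where the first sum runs over the nearest-neighbour pairs meeting $V$. We fix $T$ above the critical temperature $T_c$, so that there is a unique Gibbs measure $\mu_h$ for each $h$. Expectations are written $\mu_h[\,\cdot\,]$.

We use the $\ell^\infty$-norm $|x|$ and the associated distance $d$. Put $S(v,n)=\{x:|x-v|\le n\}$ and $\partial S(v,n)=\{x:|x-v|=n\}$, omitting $v$ when it is the origin $\Or$. Radii are rounded down to integers. A $(+)$-path is a nearest-neighbour path of plus spins. A $(-*)$-path is a path of minus spins which may also take diagonal steps. Paths need not be self-avoiding. Let $\Cl$ be the $(+)$-cluster of the origin, and
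\[
\theta(h)=\mu_h(\#\Cl=\infty),\qquad h_c=\inf\{h:\theta(h)>0\}.
\]
It is known that $0<h_c<\infty$ \cite{Hig93a,Hig93b}. We always take $0\le h\le 2h_c$, and the subscript ``cr'' stands for $h=h_c$.

Let $\cA(v;m,n)$ be the event that at least two $(+)$-clusters of the annulus $S(v,n)\setminus S(v,m)$ contain both a neighbour of $S(v,m)$ and a point of $\partial S(v,n)$. By planar duality, this is the alternating four-arm event. The one-arm and four-arm probabilities are
\[
\pi_h(m,n)=\mu_h\bigl(\partial S(m)\conn\partial S(n)\bigr),\qquad
\rho_h(m,n)=\mu_h\bigl(\cA(\Or;m,n)\bigr).
\]
Both events are understood to be certain if $m\ge n$. We put $\pi_h(n)=\pi_h(0,n)$ and $\rho_h(n)=\rho_h(0,n)$. Let $A^+(n)$ be the event that a $(+)$-path in $S(n)$ joins its left and right sides, and let $p_h(n)=\mu_h(A^+(n))$. The correlation length is
\[
L(h)=L(h,\varepsilon)=
\begin{cases}
\min\{n\ge1:p_h(n)\ge1-\varepsilon\}&\text{if }h>h_c,\\
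\min\{n\ge1:p_h(n)\le\varepsilon\}&\text{if }h<h_c,
\end{cases}
\]
with $L(h_c)=\infty$. Finally, for $t\ge1$ and $u>0$, let
\[
\chi_t(h)=\mu_h[(\#\Cl)^t:\#\Cl<\infty],\qquad
\xi_u(h)^u=\frac1{\chi_1(h)}\sum_v|v|^u\mu_h(v\in\Cl,\ \#\Cl<\infty).
\]

These quantities are expected to obey power laws. For independent percolation, Kesten \cite{K87,K87IMA} expressed their exponents through the one-arm and four-arm exponents; see also \cite{Nol08,W09}. Higuchi, Takei and Zhang \cite{HTZ10,HTZ12} did the same for the present model. Their results are contained in the next two statements. Here $a\asymp b$ means that $a/b$ is bounded above and below by positive constants, and $a\approx b$ means that $\log a/\log b\to1$.

\begin{Theorem}\label{main}
There is $\varepsilon_0>0$ such that the following hold for each $\varepsilon\in(0,\varepsilon_0]$, uniformly in $h\ne h_c$, with $L=L(h,\varepsilon)$.
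\begin{enumerate}
\item[(i)] Fix $M\ge1$ and $\kappa<1$. For $1\le n\le ML$ and $v\in S(\kappa n)$,
\[
\pi_h(n)\asymp\pi_\crit(n),\qquad
\mu_h\bigl(v\text{ is pivotal for }A^+(n)\bigr)\asymp\rho_h(n)\asymp\rho_\crit(n).
\]
\item[(ii)] $L$ is finite, $|h-h_c|\,L^2\rho_\crit(L)\asymp1$, and
\[
L\asymp L_0:=\min\bigl\{n:|h-h_c|\,n^2\mu_\crit(\Or\text{ is pivotal for }A^+(n))\ge1\bigr\}.
\]
In particular, the order of $L$ depends neither on $\varepsilon$ nor on the sign of $h-h_c$.
\item[(iii)] If $h>h_c$, then $\theta(h)\asymp\pi_\crit(L)$.
\item[(iv)] For fixed real $t\ge1$ and $u\ge0$,
\[
\chi_t(h)\asymp L^{2t}\pi_\crit(L)^{t+1},\qquad
\sum_v|v|^u\mu_h(v\in\Cl,\ \#\Cl<\infty)\asymp L^{u+2}\pi_\crit(L)^2 .
\]
\item[(v)] $\mu_\crit(\Or\conn x)\asymp\pi_\crit(|x|)^2$ and $\mu_\crit\bigl(\#\Cl\ge n^2\pi_\crit(n)\bigr)\asymp\pi_\crit(n)$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}[Scaling relations]\label{scaling}
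Assume that $\pi_\crit(n)\approx n^{-1/\delta_{\rm r}}$. Then $\mu_\crit(\#\Cl\ge n)\approx n^{-1/\delta}$ and $\mu_\crit(\Or\conn x)\approx|x|^{-\eta}$, where
\[
\delta=2\delta_{\rm r}-1,\qquad \eta=\frac{2}{\delta_{\rm r}}=2-2\,\frac{\delta-1}{\delta+1}.
\]
Assume also that $\rho_\crit(n)\approx n^{-(2-1/\nu)}$. Then, as $h\to h_c$ (from above in the case of $\theta$),
\begin{gather*}
\xi_u(h)\asymp L(h)\approx|h-h_c|^{-\nu},\qquad \theta(h)\approx(h-h_c)^\beta,\\
\chi_1(h)\approx|h-h_c|^{-\gamma},\qquad
\chi_k(h)/\chi_{k-1}(h)\approx|h-h_c|^{-\Delta_k}\quad(k\ge2),
\end{gather*}
where
\[
\beta=\frac{2\nu}{\delta+1},\qquad\gamma=2\nu\,\frac{\delta-1}{\delta+1},\qquad\Delta_k=2\nu\,\frac{\delta}{\delta+1}.
\]
If the assumptions hold with $\asymp$ in place of $\approx$, so do the conclusions.
\end{Corollary}

As in \cite{HTZ10}, the hyperscaling relation $\alpha=2-2\nu$ is not covered.

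Three changes shorten the proof.
\begin{enumerate}
\item A derivative in $h$ is a sum of covariances. In \cite{HTZ10} these are compared with pivotal probabilities separately for each event, by extending arms. We prove one inequality for all events, without any geometry (Section \ref{s:russo}).
\item Pivotal sites near the boundary of a box need separate constructions and half-plane arm estimates. We differentiate only events on a torus, where no such sites exist (Section \ref{s:diff}).
\item Arms are separated without fences and without an exploration procedure. We condition on a few interfaces and show that, with positive probability, they are the only ones crossing the annulus. We may therefore sum over all their possible positions (Sections \ref{s:conn} and \ref{s:ext}).
\end{enumerate}
Apart from the basic properties of the Ising model, we quote only a mixing theorem \cite{DSS23} and an RSW theorem \cite{KST23}. They take the place of the corresponding results of Higuchi \cite{Hig93a,Hig93b}, on which \cite{HTZ10} relies. No result of \cite{HTZ10,HTZ12} is used.

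Several ideas come from earlier work. The comparison of logarithmic derivatives with the derivative of a crossing probability, and the recursion in Proposition \ref{sep}, are Kesten's \cite{K87}. Interfaces are used to separate arms in \cite{W09,GPS13,DM22}, and configurations with exactly four crossing interfaces appear in \cite{GPS13}. Gassmann, Manolescu and Mohanarangan \cite{GMM26} recently proved a much more general separation theorem by an exploration algorithm; we do not need it. Duminil-Copin, Manolescu and Tassion \cite{DMT21} gave a short proof of (iii) for independent percolation. Our Lemma \ref{count} adapts one of their estimates, with the FKG inequality in place of Reimer's. The contraction in Section \ref{s:russo} is that of Dobrushin and Shlosman \cite{DS85}, used in a way close to Stein's method for Glauber dynamics \cite{BN19,RR19}. Pivotal formulas for derivatives in the time of that dynamics appear in \cite{TV25}. Bollob\'as and Riordan \cite{BR06} passed to a torus to gain symmetry in a sharp-threshold argument. The moment estimates of Section \ref{s:mom} follow \cite{K86,K87IMA,Ng88}.

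\section{Preliminaries}

We use freely the Markov property, the lattice symmetries, monotonicity in $h$ and in the boundary condition, and the FKG inequality, which also holds after conditioning on the values of some spins. We also use finite energy: given all the other spins, a spin takes either value with probability at least $c$. Estimates for bounded lengths follow from finite energy and are not treated separately. The positive constants $c,C$ may change from line to line, but never depend on $h$. The exponents of Corollary \ref{scaling} return only at the very end, so we reuse their letters.

\subsection{Mixing property}

\begin{Theorem}[\cite{DSS23}, Corollary 1.6]
Let $T>T_c$. Consider the Ising model in $S(n)$ with an arbitrary site-dependent field taking values in $[-\infty,\infty]$. The expectations of $\sigma(\Or)$ under plus and minus boundary conditions differ by at most $Ce^{-cn}$, where $c$ and $C$ depend only on $T$.
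\end{Theorem}

Let $\mu$ be $\mu_h$ or the Ising measure on a torus. An infinite field fixes a spin. Hence, if $F$ prescribes the spins on any set, and $E$ depends only on spins at distance at least $n$ from $x$, then
\begin{equation}\label{ssm}
\bigl|\mu(\sigma(x)=+1\mid F\cap E)-\mu(\sigma(x)=+1\mid F)\bigr|\le Ce^{-cn}.
\end{equation}

\begin{Lemma}[Mixing]\label{mix}
Let $V$ be finite and disjoint from $W$, and let $E\ne\emptyset$ depend only on the spins in $V$. Then
\[
\Bigl|\log\frac{\mu(E\mid\sigma_W)}{\mu(E)}\Bigr|\le C\,\#V\,e^{-c\,d(V,W)}.
\]
\end{Lemma}

\begin{proof}
We may take $W$ finite. Condition on its spins one at a time. If $F$ records the earlier spins, Bayes' formula shows that the step at $y$ multiplies the probability of $E$ by
\[
\mu(\sigma(y)=s\mid F\cap E)\big/\mu(\sigma(y)=s\mid F).
\]
By \eqref{ssm} and finite energy, the logarithm of this factor is $O(e^{-c\,d(y,V)})$. Now sum over $y$.
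\end{proof}

In particular, if $\#V\le Am^2$ and $d(V,W)\ge m$, the ratio in the lemma is bounded above and below in terms of $A$, and lies in $[\frac12,2]$ for large $m$. The lemma also shows that the $\mu_h$-probability of a local event is a uniform limit of finite-volume probabilities, and hence is continuous in $h$.

\subsection{Gibbs measures on a torus}

For $N$ a power of two, let $\mu_h^N$ be the Ising measure on $\mathbf T_N=(\Z/8N\Z)^2$. Conditioning on the spins of $\partial S(3N)$ and using mixing, we get
\begin{equation}\label{torus}
\mu_h^N(E)\asymp\mu_h(E)\qquad\text{for all events $E$ determined in }S(2N).
\end{equation}
Let $f$ be the indicator that some closed $(+)$-path in $\mathbf T_N$ has nonzero horizontal winding number. Let $g$ be the indicator that some such path passes through $\Or$. For a function $\Phi$ of the spins, put
\[
\nabla_v\Phi(\sigma)=\Phi(\sigma^{v,+})-\Phi(\sigma^{v,-}),
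\]
where $\sigma^{v,\pm}$ is $\sigma$ with the spin at $v$ set to $\pm1$. Thus $f_0:=\nabla_\Or f$ is the indicator that $\Or$ is pivotal for $f$.

\begin{Lemma}\label{reroute}
Let $m<n\le N$. If the value of $f$ can be changed by modifying the spins in $S(v,m)$, then $\cA(v;m,n)$ occurs. The same holds for $g$ if $|v|\ge n$, and, in the plane, for the indicator of $A^+(k)$ if $S(v,n)\subset S(k)$.
\end{Lemma}

\begin{proof}
Suppose that $\cA(v;m,n)$ fails; this does not depend on the spins in $S(v,m)$. Take a $(+)$-path with both ends outside $S(v,n-1)$. Whenever it visits $S(v,m)$, it crosses the annulus on its way in and on its way out. The two crossings belong to the same cluster of the annulus, so the visit can be replaced by a path in that cluster. We obtain a $(+)$-path which avoids $S(v,m)$ and has the same ends and the same winding number. For $f$, start the closed path outside $S(v,n)$.
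\end{proof}

\subsection{Tiles and interfaces}

We use a standard picture in which the two kinds of path behave alike. Replace each site by an octagon, coloured by its spin. Fill the gap at the centre of each face by a small square, always coloured $-$. Three tiles meet at each vertex of this tiling. The $(+)$-paths and $(-*)$-paths correspond to chains of adjacent tiles of colour $+$ and $-$, which we call \emph{paths of colour} $\pm$.

The edges between tiles of different colours form disjoint simple curves, the \emph{interfaces}. A path of one colour runs along each side of an interface, and no path of one colour can cross it. Between two crossings of opposite colours of a rectangle or an annulus there is a crossing interface.

Let $\Gamma_n$ be the Jordan curve enclosing the octagons of $S(n)$ and the squares between them. Then $\cA(\Or;m,n)$ occurs if and only if at least four interface arcs cross the annulus between $\Gamma_m$ and $\Gamma_n$.

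\subsection{Correlation length and crossing probabilities}

\begin{Theorem}[\cite{KST23}, Theorem 1]
There is an increasing homeomorphism $\psi$ of $[0,1]$ with the following property. For every positively associated bond percolation on $\Z^2$ which is invariant under the lattice symmetries, if a $6n\times2n$ rectangle is crossed in the short direction with probability $q$, then it is crossed in the long direction with probability at least $\psi(q)$.
\end{Theorem}

Apply this to the edges with two plus endpoints. Both $(+)$-crossing probabilities of the rectangle then lie between $\psi(p_h(n))$ and $\psi^{-1}(p_h(n))$. By duality, the two $(-*)$-crossing probabilities are their complements.

\begin{Lemma}\label{fsc}
There is $\varepsilon_0>0$ with the following properties.
\begin{enumerate}
\item[(a)] If $p_h(n)\le2\varepsilon_0$, then $S(n)$ is joined to $\partial S(kn)$ by colour $+$ with probability at most $Ce^{-ck}$, for all $k$. If $p_h(n)\ge1-2\varepsilon_0$, the same holds for colour $-$.
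\item[(b)] $2\varepsilon_0\le p_\crit(n)\le1-2\varepsilon_0$ for all $n\ge1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Call $z\in2n\Z^2$ bad if the colour in question joins $S(z,n)$ to $\partial S(z,3n)$. This requires a short crossing of one of four $6n\times2n$ rectangles, so its probability $q$ tends to $0$ with $\varepsilon_0$. For $k\ge8$, a connection to $\partial S(kn)$ gives a self-avoiding chain of $j=\lfloor k/2\rfloor$ bad points, starting at $\Or$, with diagonal steps allowed. At least $j/16$ of these points are at mutual distance at least $8n$. By mixing, the probability is at most $8^j(Cq)^{j/16}$, which decays exponentially if $\varepsilon_0$ is small.

(b) If $p_\crit(n)<2\varepsilon_0$, then by continuity the same holds for some $h>h_c$, and (a) gives $\theta(h)=0$. If $p_\crit(n)>1-2\varepsilon_0$, the same holds for some $h<h_c$. By (a), almost surely only finitely many $(-*)$-circuits then surround $\Or$, so $\theta(h)>0$. Both conclusions are false.
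\end{proof}

Fix $\varepsilon\le\varepsilon_0$. By monotonicity, $L(h')\ge L(h)$ for $h'$ between $h_c$ and $h$, and
\[
\varepsilon\le p_h(n)\le1-\varepsilon\qquad\text{for }n<L(h).
\]
The \emph{minority colour} is $+$ if $h<h_c$ and $-$ if $h>h_c$. Covering $S(4n)$ by boxes of radius $L(h)$, we deduce from Lemma \ref{fsc}(a) that
\begin{equation}\label{decay}
\mu_h\left(\begin{array}{@{}c@{}}\text{a path of the minority colour with}\\ \text{diameter at least $n$ meets }S(4n)\end{array}\right)\le Ce^{-cn/L(h)},
\end{equation}
with constants depending only on $T$. By \eqref{torus}, this also holds for $\mu_h^N$ with $n=N$.

Now fix $M\ge1$. \emph{In the rest of this section and in Sections \ref{s:conn}, \ref{s:ext} and \ref{s:count}, the lengths in all statements are at most $ML(h)$.} Constants may depend on $T$, $\varepsilon$ and $M$, and we drop the index $h$. Gluing crossings by the FKG inequality gives the following property, in the plane and on the torus.

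\medskip\noindent
(RSW) \ A rectangle of bounded aspect ratio, whose size is at most a bounded multiple of $L(h)$, is crossed lengthwise by either given colour with probability at least $c$.
\medskip

Let $\pi^*(m,n)$ be the analogue of $\pi(m,n)$ for colour $-$.

\begin{Lemma}\label{one}
There is $\zeta\in(0,1)$ such that, for $1\le m\le n$,
\begin{gather}
\pi(m,n)+\pi^*(m,n)\le C(m/n)^\zeta,\label{one1}\\
\pi(m)\pi(m,n)\le C\pi(n),\label{one2}\\
\pi(m)\le C(n/m)^{1-\zeta}\pi(n).\label{one3}
\end{gather}
\end{Lemma}

\begin{proof}
By (RSW) and mixing, every second dyadic annulus contains a circuit of a given colour with conditional probability at least $c$, given the earlier ones. This proves \eqref{one1}.

By the FKG inequality we may add, at bounded cost, $(+)$-circuits in $S(m)\setminus S(m/2)$ and $S(2m)\setminus S(m)$, and a $(+)$-path from $\partial S(m/2)$ to $\partial S(2m)$. This prolongs an arm from $\partial S(m)$ to $\partial S(2m)$, and joins it to any arm from $\partial S(m)$ to $\partial S(n)$ when $n\ge2m$. Hence \eqref{one2} holds.

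By (RSW) and mixing, with probability at least $c$ both colours, and hence an interface, cross $[-2n,2n]\times[-n,n]$ horizontally. Then one of $Cn/m$ boxes of radius $m$ on the vertical axis has arms of both colours to distance $n$. An increasing and a decreasing event are negatively correlated, so
\[
c\le C(n/m)\,\pi(m,n)\,\pi^*(m,n).
\]
With \eqref{one1} this gives $\pi(m,n)\ge c(m/n)^{1-\zeta}$, and \eqref{one3} follows from \eqref{one2}.
\end{proof}

\section{Connection lemma}\label{s:conn}

We only ever connect a path to a boundary of its own colour. The following comparison is then enough to deal with the dependence.

\begin{Lemma}\label{shield}
Let $s$ be a colour and $D$ a union of tiles. Write $\sigma^D$ for $\sigma$ with all spins outside $D$ set to $s$. Let $E$ depend only on the spins in a finite set $V$, and be increasing if $s=+$, decreasing if $s=-$. Let $F$ prescribe finitely many spins. Assume that, within distance $\ell$ of $V$,
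\begin{enumerate}
\item every site of $D$ with a neighbour outside $D$ is prescribed by $F$, and
\item every site of $D$ prescribed by $F$ has the value $s$.
\end{enumerate}
Then, with $K=\exp(C\,\#V e^{-c\ell})$,
\[
\mu(\sigma^D\in E\mid F)\ge K^{-1}\mu(E),\qquad \mu(\sigma^D\notin E\mid F)\le K\mu(E^c).
\]
\end{Lemma}

\begin{proof}
Let $V'$ be the $\ell$-neighbourhood of $V$, and $U$ the set of sites of $D\cap V'$ not prescribed by $F$. Condition also on the spins outside $V'$. Every site of $V'\setminus U$ adjacent to $U$ is prescribed to be $s$. By the Markov property, $\sigma^D$ restricted to $V'$ is therefore the Ising model in $V'$, with the given outside spins, conditioned to equal $s$ on $V'\setminus U$. Removing this last conditioning can only decrease the probability of $E$. Now apply Lemma \ref{mix} to $E$ and to $E^c$.
\end{proof}

\begin{Definition}
Consider the annulus between a \emph{source} $\Gamma_r$ and a \emph{target} $\Gamma_m$. In the \emph{outward} case $r\le m/2$, and we put $\lambda=2$. In the \emph{inward} case $r\ge2m$, and we put $\lambda=1/2$.

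A \emph{$k$-star} $\gamma$, for $k=2$ or $4$, consists of $k$ disjoint simple curves along tile edges, which run from the source to the target and otherwise lie in the open annulus, together with an alternating colouring of the $k$ \emph{sectors} between them.
\begin{enumerate}
\item The star \emph{occurs} if every tile bordering one of its curves has the colour of its sector. This event is denoted by $[\gamma]$.
\item The star is \emph{sealed} if, moreover, each sector contains a path of its colour joining its two bounding curves.
\item The \emph{opening} of a sector is its arc on the target. The star is \emph{$\eta$-wide} if each opening has diameter at least $\eta m$.
\end{enumerate}
\end{Definition}

The four-arm event of the annulus is the event that some $4$-star occurs. The curves of a sealed star are the only interfaces crossing the annulus, since any other would cut one of the sealing paths. Hence
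\begin{equation}\label{unique}
\text{at most one star in a given annulus is sealed.}
\end{equation}

We next describe the connections to be made. For each $\eta$ fix a finite subset of the boundary of $[-1,1]^2$, containing no corner, and dilate it by $m$. Choose it so dense that, for large $m$, every opening of diameter at least $\eta m$ contains the part of $\Gamma_m$ within distance $\eta m/100$ of two of its points. These are the \emph{marked points} of the opening.

Consider either one star, or a pair formed by an outward star with target $\Gamma_m$ and an inward star with target $\Gamma_{2m}$. A \emph{plan} is a finite family of disjoint coloured arcs, made of horizontal and vertical segments and drawn beyond the target, or between the two targets. Each arc starts perpendicularly from a marked point of an opening of its own colour. It ends in the same way or has a free end, and otherwise avoids the targets. In every application, the plan rescaled by $1/m$ will be determined by the marked points and their colours. It will thus belong to a finite list, and the constants below will be uniform.

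\begin{Lemma}[Connection lemma]\label{conn}
Fix $\eta$, a rescaled plan, and a sufficiently small $\delta>0$. There is $c>0$ such that the following holds for all large $m$, in the plane or on the torus. For every star or pair of stars to which the plan applies, conditionally on its occurrence, with probability at least $c$:
\begin{enumerate}
\item[(a)] the stars are sealed;
\item[(b)] each arc is followed, within distance $\delta m$, by a path of its colour, which at each marked end continues inside the sector to a bounding curve.
\end{enumerate}
\end{Lemma}

\begin{proof}
For a star with target $\Gamma_m$, draw the square loop midway between $\Gamma_m$ and $\Gamma_{m/\lambda}$; do likewise for the second star, if any. Prolong each arc from its marked ends to the loop, by horizontal and vertical segments inside the annulus. Let $X^s$ be the union of the loops and the prolonged arcs of colour $s$. Let $E^s$ be the event that, for each segment of $X^s$, the rectangle formed by its $\delta m$-neighbourhood is crossed lengthwise by colour $s$. When two perpendicular segments meet, their crossings intersect. By (RSW) and the FKG inequality, $\mu(E^s)\ge c$.

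Let $D^s$ consist of the sectors of colour $s$ and of the tiles beyond the targets within distance $3\delta m$ of $X^s$. For small $\delta$, the sets $D^+$ and $D^-$ are disjoint. Also, within distance $2\delta m$ of $X^s$, the boundary of $D^s$ consists only of curves of the stars, and along these the tiles of $D^s$ are prescribed to have colour $s$. So Lemma \ref{shield} applies with $\ell=\delta m/2$. Use it first for $D^+$, given the stars, and then for $D^-$, given the stars and all the spins in $D^+$. With conditional probability at least $c$, we obtain $\sigma^{D^s}\in E^s$ for both colours $s$.

On this event, the crossings along each loop contain a circuit of colour $s$ in $\sigma^{D^s}$ around the hole of the annulus. This circuit traverses every sector of colour $s$, and there $\sigma^{D^s}=\sigma$. This proves (a). For (b), follow the crossings along an arc towards a marked end, then along its prolongation and the circuit, and stop just before leaving $D^s$. The exit can only be through a bounding curve of the sector.
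\end{proof}

Each path in (b) is joined to the source by the path of its colour that runs along the bounding curve.

Suppose that, for every $\gamma$ in some family of stars in one annulus, (a) and (b) imply an event $G$. By \eqref{unique}, the events given by the lemma for different $\gamma$ are disjoint. Therefore
\begin{equation}\label{sum}
\mu(G)\ge c\sum_\gamma\mu([\gamma])\ge c\,\mu\Bigl(\bigcup_\gamma[\gamma]\Bigr),
\end{equation}
and the same holds for pairs of stars. The empty plan requires no width. Taking it, with $G$ the certain event, we get
\begin{equation}\label{pairs}
\sum_{\text{$2$-stars $\gamma$ from $\Gamma_{m/\lambda}$ to $\Gamma_m$}}\mu([\gamma])\le C.
\end{equation}

\section{Extension argument}\label{s:ext}

\subsection{Separation of arms}

In this subsection $m$ and $n$ are powers of two. We treat two cases at once: the outward case with source $\Gamma_0$, and the inward case with source $\Gamma_n$. Let $a(m)$ be the probability that a $4$-star with target $\Gamma_m$ occurs, so that $a(m)$ is $\rho(m)$ or $\rho(m,n)$. Let $w_\eta(m)$ be the probability that an $\eta$-wide one occurs, and put $w=w_{1/2}$.

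\begin{Lemma}\label{steer}
For each $\eta\le1/2$ there is $c_\eta>0$ such that $w(\lambda m)\ge c_\eta w_\eta(m)$ for all large $m$.
\end{Lemma}

\begin{proof}
Given an $\eta$-wide star, assign the four sides of $S(\lambda m)$ to its four openings, in cyclic order. Draw two arcs from each opening, crossing the assigned side at two points $3\lambda m/2$ apart and ending just beyond it. The eight arcs can be chosen disjoint.

The Connection lemma gives four connected sets of alternating colours, each joining the source to two points of $\Gamma_{\lambda m}$ at distance at least $\lambda m$ from each other. The interfaces between consecutive sets form a $\frac12$-wide star. Now apply \eqref{sum}.
\end{proof}

\begin{Lemma}\label{narrow}
There is $C$ such that, for each $\eta<1/100$ and all $m$ large enough in terms of $\eta$,
\[
a(\lambda m)\le w_\eta(m)+C\eta^\zeta a(m/\lambda^2).
\]
In the inward case we assume that $8m\le n$.
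\end{Lemma}

\begin{proof}
Let $B$ be the event that a $2$-star from $\Gamma_{m/\lambda}$ to $\Gamma_m$ occurs and has a sector $Z$, of some colour $s$, such that
\begin{itemize}
\item the opening $I$ of $Z$ has diameter less than $\eta m$, and
\item a path of colour $s$ outside $Z$ runs from $I$ to distance $m/4$ from $I$.
\end{itemize}

\noindent$1^\circ)$ We show that $\mu(B)\le C\eta^\zeta$. Fix a $2$-star $\gamma$, a sector $Z$ with such a small opening $I$, and $x\in I$. Let $D$ be the complement of $Z$. Let $E$ be the event that a circuit of colour $-s$ surrounds $x$ in $S(x,m/5)\setminus S(x,3\eta m)$.

Within distance $\eta m$ of this annulus, the boundary of $D$ consists only of the two curves, and on $[\gamma]$ the tiles of $D$ along them have colour $-s$. Lemma \ref{shield}, for the colour $-s$, and \eqref{one1} give
\[
\mu(\sigma^D\notin E\mid[\gamma])\le2\mu(E^c)\le C\eta^\zeta.
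\]
If $\sigma^D\in E$, the path required in $B$ cannot exist. Summing over $\gamma$ and using \eqref{pairs} proves the claim.

\smallskip\noindent$2^\circ)$ Suppose that a $4$-star with target $\Gamma_{\lambda m}$ occurs. Stop its curves when they first reach $\Gamma_m$. If the resulting star is not $\eta$-wide, it has a sector $Z_0$, of colour $s$ say, whose opening $I$ has diameter less than $\eta m$. The parts of its two bounding curves after their last visits to $\Gamma_{m/\lambda}$ form an occurring $2$-star. This has a sector $Z$ with the same colour and the same opening.

The original star provides a path of colour $s$ from the source to $\Gamma_{\lambda m}$ which starts in $Z_0$. It can leave $Z_0$ only through $I$. Just after its last passage through $I$, it is beyond $\Gamma_m$, hence outside $Z$. It cannot cross the two curves, so it stays outside $Z$ at least until it is at distance $m/4$ from $I$. Thus $B$ occurs.

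\smallskip\noindent$3^\circ)$ The four-arm event with target $\Gamma_{m/\lambda^2}$ also occurs. It depends only on spins at distance at least $m/4$ from those which determine $B$. Mixing and $1^\circ)$ complete the proof.
\end{proof}

\begin{Proposition}[cf.\ \cite{K87}, Lemmas 4 and 5]\label{sep}
There is $m_0$ such that $a(m)\le Cw(m)$ for all $m\ge m_0$, with $m\le n/2$ in the inward case.
\end{Proposition}

\begin{proof}
Put $q=a/w$. Lemma \ref{steer} gives $w_\eta(m)\le c_\eta^{-1}w(\lambda m)$ and $w(\lambda m)\ge c_{1/2}^3\,w(m/\lambda^2)$. Hence, by Lemma \ref{narrow},
\[
q(\lambda m)\le c_\eta^{-1}+C\eta^\zeta c_{1/2}^{-3}\,q(m/\lambda^2).
\]
Fix $\eta$ so that $C\eta^\zeta c_{1/2}^{-3}\le\frac12$, and then take $m_0$ large. It remains to bound $w$ from below at the first three scales.

In the outward case these are $m_0$, $2m_0$ and $4m_0$. Use finite energy and the configuration which is plus exactly on $\{|x^2|<|x^1|\}$. In the inward case they are $n/2$, $n/4$ and $n/8$. There, four connected sets as in the proof of Lemma \ref{steer} can be built in regions at mutual distance at least $cn$, with probability at least $c$ by (RSW) and mixing.
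\end{proof}

\subsection{Four arms and pivotal sites}

\begin{Theorem}\label{four}
For $1\le m\le n$, fixed $\kappa<1$ and $v\in S(\kappa n)$,
\begin{gather}
\rho(n)\le C\rho(2n),\qquad \rho(m)\rho(m,n)\le C\rho(n),\label{qm}\\
\mu\bigl(v\text{ is pivotal for }A^+(n)\bigr)\asymp\rho(n),\label{pivbox}\\
\mu^N[f_0]\asymp\rho(N).\label{pivtorus}
\end{gather}
\end{Theorem}

\begin{proof}
For large powers of two, $\rho(2m)\ge w(2m)\ge cw(m)\ge c\rho(m)$. By monotonicity this gives the first inequality in \eqref{qm}.

For the second, it is now enough to prove $\rho(m)\rho(2m,n)\le C\rho(n)$ for powers of two with $m_0\le m\le n/4$. By Proposition \ref{sep} and mixing, with probability at least $c\rho(m)\rho(2m,n)$ there occur $\frac12$-wide $4$-stars from $\Gamma_0$ to $\Gamma_m$ and from $\Gamma_n$ to $\Gamma_{2m}$. Join their openings by four disjoint arcs, respecting colours and cyclic order. The Connection lemma then produces four alternating arms from $\Gamma_0$ to $\Gamma_n$, and \eqref{sum} gives the inequality.

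The upper bounds in \eqref{pivbox} and \eqref{pivtorus} follow from Lemma \ref{reroute}, \eqref{qm} and \eqref{torus}. For the lower bound in \eqref{pivbox}, take a power of two $m$ between $(1-\kappa)n/8$ and $(1-\kappa)n/4$, and a $\frac12$-wide outward $4$-star of radius $m$ around $v$. Lead the $(+)$-arcs to the midpoints of the left and right sides of $S(v,2m)$, and the $(-)$-arcs to those of the top and bottom sides. Continue them straight for a length $Cm\ge2n$. On the event of the Connection lemma, $S(n)$ has a horizontal $(+)$-crossing if $\sigma(v)=+1$ and a vertical $(-*)$-crossing if $\sigma(v)=-1$. So $v$ is pivotal, and \eqref{sum} and Proposition \ref{sep} give the bound.

For \eqref{pivtorus}, take a $\frac12$-wide $4$-star from $\Gamma_0$ to $\Gamma_N$. Join its $(+)$-openings by an arc going once around the torus horizontally, and its $(-)$-openings by a disjoint arc going once around vertically. On the event of the Connection lemma, $\sigma(\Or)=+1$ gives $f=1$. If instead $\sigma(\Or)=-1$, a closed path of colour $-$ winds once vertically. Every closed $(+)$-path is disjoint from it, and so has horizontal winding number zero. Thus $f_0=1$, and we conclude as before.
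\end{proof}

In \cite{HTZ10} the power law assumptions are stated for arms starting from $\partial S(1)$. This makes no difference. The probability of four alternating arms from $\partial S(1)$ to $\partial S(n)$ lies between $\rho(n)$ and $\rho(1,n)$, and $\rho(1,n)\le C\rho(n)$ by \eqref{qm}. For one arm, $\pi(1,n)\asymp\pi(n)$ by finite energy.

\section{Russo's formula for arbitrary events}\label{s:russo}

\begin{Theorem}\label{russo}
For every $N$ and every function $\Phi$ of the spins on $\mathbf T_N$,
\[
\Bigl|\frac{d}{dh}\mu_h^N[\Phi]\Bigr|\le C\sum_v\mu_h^N\bigl[|\nabla_v\Phi|\bigr].
\]
If $\Phi$ is increasing, then also
\[
\frac{d}{dh}\mu_h^N[\Phi]\ge c\sum_v\mu_h^N[\nabla_v\Phi].
\]
The constants depend only on $T$.
\end{Theorem}

\begin{proof}
Write $\mu=\mu_h^N$. The derivative equals $T^{-1}\Cov(\Phi,\sum_v\sigma(v))$. For a set $B$, let $E_B$ and $\Cov_B$ be the conditional expectation and covariance given the spins outside $B$. Then
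\begin{equation}\label{total}
\Cov(\Phi,\Psi)=\mu[\Cov_B(\Phi,\Psi)]+\Cov(\Phi,E_B\Psi).
\end{equation}

\noindent$1^\circ)$ Let $\Phi$ be increasing, and take $B=\{v\}$ and $\Psi=\sigma(v)$. The first term in \eqref{total} is at least $c\mu[\nabla_v\Phi]$ by finite energy. The second is nonnegative by the FKG inequality, because $E_B\Psi$ is increasing. This proves the lower bound.

\smallskip\noindent$2^\circ)$ Put $\|\Psi\|=\max_{v,\sigma}|\nabla_v\Psi(\sigma)|$. Let $B$ be a square of $\ell\times\ell$ sites, and let $v$ be one of the $4\ell$ outside sites adjacent to it. Couple monotonically the two conditional measures in $B$ corresponding to the two values of $\sigma(v)$. By \eqref{ssm}, the expected number of disagreements is at most $\sum_xCe^{-c|x-v|}\le C_0$, with $C_0$ independent of $\ell$. Hence
\[
|\nabla_vE_B\Psi|\le
\begin{cases}
0&\text{if }v\in B,\\
(1+C_0)\|\Psi\|&\text{if $v\notin B$ is adjacent to $B$},\\
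\|\Psi\|&\text{otherwise.}
\end{cases}
\]
Fix $\ell$ with $\ell^2-4C_0\ell\ge1$. Let $P$ be the average of $E_B$ over the $J=\#\mathbf T_N$ translates of $B$. A given site lies in $\ell^2$ translates and is adjacent to $4\ell$ others, so
\begin{equation}\label{contract}
\|P\Psi\|\le(1-1/J)\|\Psi\|.
\end{equation}

\noindent$3^\circ)$ Let $\osc_B$ denote the oscillation as the spins in $B$ vary. We have $|\Cov_B(\Phi,\Psi)|\le\ell^2\|\Psi\|\osc_B\Phi$. Changing spins one at a time and using finite energy, we also have
\[
\mu[\osc_B\Phi]\le C\sum_{v\in B}\mu[|\nabla_v\Phi|].
\]
Let $\Sigma$ be the supremum of $|\Cov(\Phi,\Psi)|$ over $\|\Psi\|\le1$; it is finite because the torus is finite. Averaging \eqref{total} over the translates of $B$ and using \eqref{contract}, we obtain
\[
\Sigma\le\frac CJ\sum_v\mu[|\nabla_v\Phi|]+\Bigl(1-\frac1J\Bigr)\Sigma.
\]
Thus $\Sigma\le C\sum_v\mu[|\nabla_v\Phi|]$. Since $\|\sum_v\sigma(v)\|=2$, the upper bound follows. If the torus is too small to contain $B$ and its neighbours, take for $B$ the whole torus in the first two estimates of this step.
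\end{proof}

\section{Counting argument}\label{s:count}

We show that $n^2\rho(n)$ grows at least like a positive power of $n$. This replaces the branching argument of \cite{K87,HTZ10}.

\begin{Lemma}[cf.\ \cite{DMT21}, Section 3]\label{count}
There is $c>0$ such that, for every integer $K\ge10$ and all $n$ large enough in terms of $K$,
\[
\rho(3n,Kn)\ge cK^{\zeta-2}.
\]
\end{Lemma}

\begin{proof}
Put $r=Kn$. By (RSW) and mixing, with probability at least $c$ an interface having colour $+$ on its upper side crosses $[-3r,3r]\times[-r,r]$ from left to right. Fix a possible value $\gamma$ of the lowest such interface. The event $H_\gamma$ that it takes this value depends only on the tiles below or bordering $\gamma$.

Let $W$ be the set of tiles of $S(3r)$ which lie above $\gamma$, at distance at least $n$ from it. Let $Y$ be the set of points of $n\Z^2\cap S(2r)$ within distance $2n$ of $\gamma$. For $z\in Y$, let $F_z^\pm$ be the event that a path of colour $\pm$ in $W$ joins $S(z,n)$ to the top side of $S(3r)$.

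\smallskip\noindent$1^\circ)$ Under the unconditioned measure $\mu$, an interface crosses $[-r,r]\times[-3r,3r]$ vertically with probability at least $c$. Follow it from the top until it first comes within distance $n+2$ of the fixed curve $\gamma$. Its two sides show that $F_z^+\cap F_z^-$ occurs for some $z\in Y$. By the FKG inequality and \eqref{one1},
\[
c\le\sum_{z\in Y}\mu(F_z^+)\mu(F_z^-)\le CK^{-\zeta}\sum_{z\in Y}\mu(F_z^-).
\]
The set $W$ has at most $CK^2n^2$ tiles, and is at distance at least $n/2$ from those which determine $H_\gamma$. For large $n$, mixing therefore gives
\[
\sum_{z\in Y}\mu(F_z^-\mid H_\gamma)\ge cK^\zeta.
\]

\noindent$2^\circ)$ On $H_\gamma\cap F_z^-$, the curve $\gamma$ enters $S(z,3n)$. Its parts before the first and after the last visit to this box carry $(+)$-paths to the left and right sides of $S(3r)$. Outside the box, these two paths are separated from below by $\gamma$ and from above by the path of $F_z^-$. Hence $\cA(z;3n,r)$ occurs.

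Multiply the last display by $\mu(H_\gamma)$ and sum over $\gamma$. The expected number of $z\in n\Z^2\cap S(2r)$ for which $\cA(z;3n,r)$ occurs is then at least $cK^\zeta$. There are at most $CK^2$ points $z$.
\end{proof}

\begin{Proposition}\label{growth}
There is $\zeta'>0$ such that, for $1\le m\le n$,
\begin{equation}\label{grow}
m^2\rho(m)\le C(m/n)^{\zeta'}n^2\rho(n).
\end{equation}
In particular,
\begin{equation}\label{sumrho}
\sum_{v\in S(n)}\rho(|v|)\le Cn^2\rho(n).
\end{equation}
\end{Proposition}

\begin{proof}
By \eqref{qm} and Lemma \ref{count}, $(Kn)^2\rho(Kn)\ge cK^\zeta n^2\rho(n)$ for large $n$, with $c$ independent of $K$. Fix $K$ with $cK^\zeta\ge2$ and iterate, using the first inequality of \eqref{qm} for the remaining bounded factor. This gives \eqref{grow}. There are $8m$ sites with $|v|=m$, so \eqref{sumrho} follows.
\end{proof}

\section{Stability and the correlation length}\label{s:diff}

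We now prove parts (i) and (ii) of Theorem \ref{main}, which correspond to Theorem 1, Lemma 8 and Theorem 4 of \cite{K87}.

\begin{Proposition}\label{diffineq}
For $N\le ML(h)$ we have $\mu_h^N[g]\asymp\pi_h(N)$, and
\begin{equation}\label{key}
\Bigl|\frac{d}{dh}\log\mu_h^N[g]\Bigr|+\Bigl|\frac{d}{dh}\log\mu_h^N[f_0]\Bigr|
\le CN^2\rho_h(N)\asymp\frac{d}{dh}\mu_h^N[f].
\end{equation}
\end{Proposition}

\begin{proof}
If $g=1$, then $\Or\conn\partial S(N)$. Conversely, such an arm gives $g=1$ when combined with a $(+)$-circuit in $S(N)\setminus S(N/2)$ and a winding $(+)$-path within distance $N/4$ of the horizontal axis. By (RSW), the FKG inequality and \eqref{torus}, $\mu^N[g]\asymp\pi(N)$.

By Theorem \ref{russo}, translation invariance and \eqref{pivtorus},
\[
\frac{d}{dh}\mu^N[f]\asymp N^2\mu^N[f_0]\asymp N^2\rho(N).
\]

For the inequality in \eqref{key}, we claim that
\begin{equation}\label{second}
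\mu^N[\nabla_vg]\le C\rho(|v|)\,\mu^N[g],\qquad
\mu^N\bigl[|\nabla_vf_0|\bigr]\le C\rho(|v|)\,\mu^N[f_0].
\end{equation}
Put $r=|v|\le4N$. For $r<4$ the claim follows from finite energy, so let $r\ge4$. The sets $S(v,r/4)$, $S(r/4)$ and $S(N)\setminus S(2r-1)$, the last of which may be empty, are at mutual distance at least $r/2$. By mixing, events in these three sets factorize up to a constant.

If $\nabla_vg\neq0$, then $\cA(v;0,r/4)$ occurs by Lemma \ref{reroute}. Moreover, the winding path provides $(+)$-arms from $\Or$ to $\partial S(r/4)$ and from $\partial S(2r)$ to $\partial S(N)$. By \eqref{one2}, \eqref{one3} and \eqref{qm},
\[
\mu^N[\nabla_vg]\le C\rho(r/4)\,\pi(r/4)\,\pi(2r,N)\le C\rho(r)\pi(N).
\]

Suppose next that $\nabla_vf_0=\nabla_v\nabla_\Or f\neq0$. Then $\Or$ is pivotal for $f$ for some value of $\sigma(v)$, and $v$ is pivotal for some value of $\sigma(\Or)$. By Lemma \ref{reroute}, the events $\cA(v;0,r/4)$, $\cA(\Or;0,r/4)$ and $\cA(\Or;2r,N)$ all occur. By \eqref{qm},
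\[
\mu^N\bigl[|\nabla_vf_0|\bigr]\le C\rho(r/4)^2\rho(2r,N)\le C\rho(r)\rho(N).
\]
This proves \eqref{second}. Sum it over $v$, and apply \eqref{sumrho} and Theorem \ref{russo}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $N\le ML(h)$. Then \eqref{key} holds at every field between $h_c$ and $h$, with the same constants. Integrate it over this interval. Since $0\le f\le1$, the right side has integral at most $1$. Hence $\mu_h^N[g]\asymp\mu_\crit^N[g]$ and $\mu_h^N[f_0]\asymp\mu_\crit^N[f_0]$, that is,
\[
\pi_h(N)\asymp\pi_\crit(N),\qquad\rho_h(N)\asymp\rho_\crit(N).
\]
By \eqref{one3} and \eqref{qm}, this extends from powers of two to all $n\le ML(h)$. The statement on pivotal sites is \eqref{pivbox}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Integrate the last relation of \eqref{key} again, now using (i). For $N\le ML(h)$ we get
\begin{equation}\label{window}
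\bigl|\mu_h^N[f]-\mu_\crit^N[f]\bigr|\asymp|h-h_c|\,N^2\rho_\crit(N).
\end{equation}
By \eqref{grow} at $h_c$, the right side tends to infinity with $N$. So $L=L(h)$ is finite.

By (RSW) at $h_c$, there is $c_1>0$, depending only on $T$, such that $c_1\le\mu_\crit^N[f]\le1-c_1$ for all $N$. If $f=1$, there is a $(+)$-path of diameter at least $N$. If $f=0$, there is a $(-*)$-path of diameter at least $N$: otherwise every $3N\times N$ rectangle would have a long $(+)$-crossing, and these would combine into a winding path. Thus, by \eqref{decay}, $\mu_h^N[f]$ is within $Ce^{-cN/L}$ of $0$ or $1$.

Choose $K$, depending only on $T$, with $Ce^{-cK}\le c_1/2$. Take $M=2K$ and a power of two $N\in[KL,2KL]$. The left side of \eqref{window} lies in $[c_1/2,1]$, and so
\[
|h-h_c|\,L^2\rho_\crit(L)\asymp1 .
\]
By \eqref{grow} and \eqref{pivbox} at $h_c$, the quantity in the definition of $L_0$ is therefore at most $C(n/L)^{\zeta'}$ for $n\le L$, and at least $c(n/L)^{\zeta'}$ for $n\ge L$. Hence $L_0\asymp L$.
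\end{proof}

\section{Radius and volume of the cluster}\label{s:mom}

\subsection{Moment estimates}

Here $h=h_c$ is allowed, with $L=\infty$. Let $R=\sup\{|v|:v\in\Cl\}$, with $R=0$ if $\Cl$ is empty, and put
\[
\bar\pi(n)=\pi_\crit(\min\{n,L\}),\qquad b(n)=n^2\bar\pi(n).
\]
By Theorem \ref{main}(i) and \eqref{one3}, for all $1\le m\le n$,
\begin{equation}\label{bar}
\pi_h(n)\le C\bar\pi(n),\qquad\bar\pi(m)\le C(n/m)^{1-\zeta}\bar\pi(n).
\end{equation}

\begin{Lemma}[cf.\ \cite{K86,Ng88}]\label{mom}
For all integers $n\ge1$ and $k\ge0$,
\begin{gather}
\mu_h\bigl[\#(\Cl\cap S(2n))^k:R\ge n\bigr]\le C_k\,b(n)^k\bar\pi(n),\label{m1}\\
\mu_h(n\le R<\infty)\le C\bar\pi(n)e^{-cn/L}.\label{m2}
\end{gather}
If $n\le L$ and $v\in S(n)$, then
\begin{equation}\label{m3}
\mu_h(v\in\Cl,\ n\le R<\infty)\ge c\bar\pi(n)^2.
\end{equation}
\end{Lemma}

\begin{proof}
$1^\circ)$ For a set $A$ with $\Or\in A\subset S(2n)$, let $G_A=\{A\subset\Cl,\ R\ge n\}$. We claim that, for $v\notin A$ and $\ell=d(v,A)$,
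\[
\mu_h(G_{A\cup\{v\}})\le C\bar\pi(\ell)\,\mu_h(G_A).
\]
Put $r=\min\{\ell,L\}/4$; the claim is trivial if $r$ is bounded. By the FKG inequality we may add, at bounded cost, a $(+)$-circuit around $v$ in $S(v,3r)\setminus S(v,2r)$. Paths can be rerouted along this circuit, and if it surrounds a point of norm at least $n$, then it contains one. So $G_A$ is realized outside $S(v,2r)$, while $v\conn\partial S(v,r)$. Mixing and \eqref{bar} give the claim.

Summing over $v\in S(2n)$ multiplies $\mu_h(G_A)$ by at most
\[
C\,\#A\Bigl(1+\sum_{\ell=1}^{4n}\ell\,\bar\pi(\ell)\Bigr)\le C\,\#A\;b(n),
\]
by \eqref{bar}. Expanding the $k$-th power, we obtain \eqref{m1} by induction on $k$.

\smallskip\noindent$2^\circ)$ For \eqref{m2} we may assume that $n>4L$. If $h<h_c$, the event requires $\Or\conn\partial S(L)$ and $\partial S(2L)\conn\partial S(n)$. Use mixing and \eqref{decay}.

If $h>h_c$, it requires $\Or\conn\partial S(L)$ and a $(-*)$-circuit around $\Or$ which leaves $S(n)$. These two events are negatively correlated. The second has probability at most $\sum_{j\ge0}Ce^{-c2^jn/L}$, by \eqref{decay} applied according to the maximal norm on the circuit. This proves \eqref{m2}.

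\smallskip\noindent$3^\circ)$ For \eqref{m3}, require $(+)$-paths from $\Or$ and from $v$ to $\partial S(2n)$, a $(+)$-circuit in $S(2n)\setminus S(n)$, and a $(-*)$-circuit in $S(4n)\setminus S(3n)$. By the FKG inequality, mixing and (RSW), this has probability at least $c\pi_h(3n)^2\ge c\bar\pi(n)^2$.
\end{proof}

\subsection{Proof of the remaining statements}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
We have $\theta(h)\le\pi_h(L)\le C\pi_\crit(L)$. On the other hand, $\pi_h(kL)\ge\pi_\crit(kL)$, so \eqref{one3} at $h_c$ and \eqref{m2} give
\[
\theta(h)=\pi_h(kL)-\mu_h(kL\le R<\infty)\ge\bigl(c/k-Ce^{-ck}\bigr)\pi_\crit(L).
\]
Take $k$ large and fixed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iv)]
Take an integer $k\ge2t$. H\"older's inequality, \eqref{m1} and \eqref{m2} give
\begin{equation}\label{dyadic}
\mu_h\bigl[(\#\Cl)^t:n\le R<2n\bigr]\le C\,b(n)^t\bar\pi(n)\,e^{-cn/L}.
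\end{equation}
Since $t\ge1$, \eqref{bar} gives
\begin{equation}\label{geom}
b(m)^t\bar\pi(m)\le C(m/n)^{2\zeta}\,b(n)^t\bar\pi(n)\qquad(1\le m\le n).
\end{equation}
Multiply \eqref{dyadic} by $(2n)^u$ and sum over the powers of two $n$. By \eqref{geom} and the exponential factor, the sum is of the order of its term at $n\asymp L$. The contribution of $R=0$ is at most $1$, and is absorbed by \eqref{geom} with $m=1$. Thus
\[
\mu_h\bigl[R^u(\#\Cl)^t:R<\infty\bigr]\le CL^{u+2t}\pi_\crit(L)^{t+1}.
\]
The cases $u=0$ and $t=1$ give the two upper bounds.

Summing \eqref{m3}, with $n=L$ and weight $|v|^u$, gives the second lower bound. It also gives the first, by H\"older's inequality:
\[
\chi_t(h)\ge\frac{\mu_h[\#\Cl:L\le R<\infty]^t}{\pi_h(L)^{t-1}}\ge cL^{2t}\pi_\crit(L)^{t+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(v)]
Let $h=h_c$. If $\Or\conn x$, both points have arms to distance $|x|/3$. Mixing and \eqref{one3} give the upper bound on $\mu_\crit(\Or\conn x)$, and \eqref{m3} gives the lower bound.

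By \eqref{dyadic} and \eqref{geom} with $t=1$, we have $\mu_\crit[\#\Cl:R<n]\le Cb(n)\pi_\crit(n)$. Markov's inequality yields
\[
\mu_\crit(\#\Cl\ge b(n))\le\mu_\crit(R\ge n)+C\pi_\crit(n)\le C\pi_\crit(n).
\]
Conversely, given $R\ge n$, the variable $\#(\Cl\cap S(2n))$ has mean at least $cb(n)$ by \eqref{m3}, and second moment at most $Cb(n)^2$ by \eqref{m1}. The Paley--Zygmund inequality gives $\mu_\crit(\#\Cl\ge cb(n))\ge c\pi_\crit(n)$. Apply this with $Kn$ in place of $n$, for a large fixed $K$. By \eqref{bar}, $b(Kn)\ge cKb(n)$ and $\pi_\crit(Kn)\asymp\pi_\crit(n)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{scaling}]
By \eqref{one1}, \eqref{one3} and \eqref{grow} at $h_c$, the assumed exponents satisfy $1<\delta_{\rm r}<\infty$ and $1/\nu>0$. We have $b(n)\approx n^{2-1/\delta_{\rm r}}$ and $b(n+1)\asymp b(n)$ at $h_c$. So (v) gives $\eta=2/\delta_{\rm r}$ and $\delta=2\delta_{\rm r}-1$.

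Part (ii) gives $L(h)\approx|h-h_c|^{-\nu}$. By (iii) and (iv),
\[
\xi_u\asymp L,\qquad\theta\asymp\pi_\crit(L),\qquad\chi_1\asymp L^2\pi_\crit(L)^2,\qquad\chi_k/\chi_{k-1}\asymp L^2\pi_\crit(L).
\]
Therefore $\beta=\nu/\delta_{\rm r}$, $\gamma=\nu(2-2/\delta_{\rm r})$ and $\Delta_k=\nu(2-1/\delta_{\rm r})$. Substituting $1/\delta_{\rm r}=2/(\delta+1)$ gives the stated relations. All of Theorem \ref{main} holds up to constants, so the same computation applies with $\asymp$ in place of $\approx$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR06} B. Bollob\'as and O. Riordan, The critical probability for random Voronoi percolation in the plane is $1/2$, \emph{Probab. Theory Related Fields} \textbf{136} (2006), 417--468.

\bibitem{BN19} G. Bresler and D. Nagaraj, Stein's method for stationary distributions of Markov chains and application to Ising models, \emph{Ann. Appl. Probab.} \textbf{29} (2019), 3230--3265.

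\bibitem{DSS23} J. Ding, J. Song and R. Sun, A new correlation inequality for Ising models with external fields, \emph{Probab. Theory Related Fields} \textbf{186} (2023), 477--492; arXiv:2107.09243.

\bibitem{DS85} R. L. Dobrushin and S. B. Shlosman, Constructive criterion for the uniqueness of Gibbs field, in \emph{Statistical Physics and Dynamical Systems}, Birkh\"auser, 1985, 347--370.

\bibitem{DM22} H. Duminil-Copin and I. Manolescu, Planar random-cluster model: scaling relations, \emph{Forum Math. Pi} \textbf{10} (2022), e23.

\bibitem{DMT21} H. Duminil-Copin, I. Manolescu and V. Tassion, Near critical scaling relations for planar Bernoulli percolation without differential inequalities, arXiv:2111.14414.

\bibitem{GPS13} C. Garban, G. Pete and O. Schramm, Pivotal, cluster, and interface measures for critical planar percolation, \emph{J. Amer. Math. Soc.} \textbf{26} (2013), 939--1024.

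\bibitem{GMM26} L. Gassmann, I. Manolescu and M. Mohanarangan, Generic arm separation for planar percolation models, arXiv:2611.26458.

\bibitem{Hig93a} Y. Higuchi, Coexistence of infinite $(*)$-clusters II: Ising percolation in two dimensions, \emph{Probab. Theory Related Fields} \textbf{97} (1993), 1--33.

\bibitem{Hig93b} Y. Higuchi, A sharp transition for the two-dimensional Ising percolation, \emph{Probab. Theory Related Fields} \textbf{97} (1993), 489--514.

\bibitem{HTZ10} Y. Higuchi, M. Takei and Y. Zhang, Basic techniques in two-dimensional critical Ising percolation with investigation of scaling relations, arXiv:1010.1586.

\bibitem{HTZ12} Y. Higuchi, M. Takei and Y. Zhang, Scaling relations for two-dimensional Ising percolation, \emph{J. Stat. Phys.} \textbf{148} (2012), 777--799.

\bibitem{K86} H. Kesten, The incipient infinite cluster in two-dimensional percolation, \emph{Probab. Theory Related Fields} \textbf{73} (1986), 369--394.

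\bibitem{K87IMA} H. Kesten, A scaling relation at criticality for 2D-percolation, in \emph{Percolation Theory and Ergodic Theory of Infinite Particle Systems}, IMA Vol. Math. Appl. \textbf{8}, Springer, 1987, 203--212.

\bibitem{K87} H. Kesten, Scaling relations for 2D-percolation, \emph{Comm. Math. Phys.} \textbf{109} (1987), 109--156.

\bibitem{KST23} L. K\"ohler-Schindler and V. Tassion, Crossing probabilities for planar percolation, \emph{Duke Math. J.} \textbf{172} (2023), 809--838; arXiv:2011.04618.

\bibitem{Ng88} B. G. Nguyen, Typical cluster size for two-dimensional percolation processes, \emph{J. Stat. Phys.} \textbf{50} (1988), 715--726.

\bibitem{Nol08} P. Nolin, Near-critical percolation in two dimensions, \emph{Electron. J. Probab.} \textbf{13} (2008), 1562--1623.

\bibitem{RR19} G. Reinert and N. Ross, Approximating stationary distributions of fast mixing Glauber dynamics, with applications to exponential random graphs, \emph{Ann. Appl. Probab.} \textbf{29} (2019), 3201--3229.

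\bibitem{TV25} V. Tassion and H. Vanneuville, Noise sensitivity of crossings for high temperature Ising model, arXiv:2505.11457.

\bibitem{W09} W. Werner, Lectures on two-dimensional critical percolation, arXiv:0710.0856.

\end{thebibliography}

\end{document}
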